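\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\F{\mathbb F}\def\O{\mathcal O}\def\M{\mathcal M}\def\P{\mathcal P}\def\E{\mathcal E}
\def\a{{\bf a}}\def\b{{\bf b}}\def\c{{\bf c}}\def\d{{\bf d}}
\def\g{\mathfrak g}\def\p{\mathfrak p}\def\n{\mathfrak n}
\def\tr{\operatorname{tr}}\def\End{\operatorname{End}}\def\Hom{\operatorname{Hom}}\def\Mat{\operatorname{Mat}}
\def\sq{\F^\times/(\F^\times)^2}

\begin{document}

\title[Orthogonal multiple flag varieties over rings]{Orthogonal multiple flag varieties of finite type over commutative rings: even degree case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when ${\rm O}_{2n}(R)$ has finitely many orbits on a product of isotropic flag varieties, for every commutative ring $R$ in which $2$ is invertible. The case of an infinite field is due to Matsuki. The new cases come from Artinian chain rings. There the products of finite type form an explicit list, which depends on the length of the ring and on whether its residue field has finitely many square classes.
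\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a commutative ring in which $2$ is invertible, and $n\ge2$. We give $R^{2n}$ the symmetric form with $(e_i,e_j)=\delta_{i,2n+1-j}$ and write $G(R)={\rm O}_{2n}(R)$ for its isometry group. Let $\a=(\alpha_1,\dots,\alpha_p)$ be a nonempty sequence of positive integers with sum $|\a|\le n$. Then $M_\a(R)$ denotes the set of chains $V_1\subset\dots\subset V_p$ of isotropic direct summands of $R^{2n}$ in which $V_j$ has constant rank $\alpha_1+\dots+\alpha_j$. For $k\ge2$, we say that
$$\M(R)=\M_{\a_1,\dots,\a_k}(R)=M_{\a_1}(R)\times\dots\times M_{\a_k}(R)$$
is of finite type if the diagonal action of $G(R)$ has finitely many orbits.

\bigskip
\noindent{\bf Problem.} For which $R$ and $\a_1,\dots,\a_k$ is $\M(R)$ of finite type?

\begin{remark}
(i) When $R$ is an infinite field, the answer is Matsuki's classification \cite[Propositions 1.2--1.6 and Theorem 1.7]{M2}. He treated odd degree in \cite{M1}. Magyar, Weyman and Zelevinsky had treated the general linear and symplectic groups \cite{MWZ1,MWZ2}.

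(ii) Over rings, the closest work known to us is by Onn, Prasad and Vaserstein \cite{OPV}. For two full flags over a local principal ideal ring, they determined when the number of ${\rm GL}_n$-orbits is independent of the residue field.
\end{remark}

We solve the problem for all $R$. By a chain ring we mean an Artinian local ring with principal maximal ideal. The first step is:

\begin{proposition}\label{p:ring}
$\M(R)$ is of finite type if and only if $R$ is the product of a finite ring and finitely many chain rings $R'$ with infinite residue fields, with each $\M(R')$ of finite type.
\end{proposition}

Thus let $R$ be a chain ring of length $\ell$ with infinite residue field $\F$. The case $\ell=1$ is that of \cite{M2}, so from now on $\ell\ge2$.

\begin{proposition}\label{p:three}
If $k\ge3$, then $\M(R)$ is of infinite type.
\end{proposition}

This leaves $\M_{\a,\b}(R)$, with $\a=(\alpha_1,\dots,\alpha_p)$ and $\b=(\beta_1,\dots,\beta_q)$. If $|\a|=n-1$, the map $M_{(\a,1)}(R)\to M_\a(R)$ is two-to-one. Hence nothing is lost by assuming that
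\begin{equation}\label{e:norm}
\text{neither $\a$ nor $\b$ has both sum $n$ and last term $1$.}
\end{equation}
The \emph{blocks} of $\a$ are the nonzero terms of $(\alpha_1,\dots,\alpha_p,2n-2|\a|,\alpha_p,\dots,\alpha_1)$. Put
$$d_r(\a)=\sum_{\text{blocks }x}\min(x,r).$$
In particular $d_1(\a)$ is the number of blocks, and $d_2(\a)$ is even.

\begin{theorem}\label{t:main}
Assume \eqref{e:norm} and $|\sq|<\infty$. Then $\M_{\a,\b}(R)$ is of finite type if and only if one of the following holds, possibly after exchanging $\a$ and $\b$.

{\rm (I-1)} $\a=(1)$ and $d_1(\b)\le4$.

{\rm (I-2)} $\a=(1)$ and $\ell\le3$.

{\rm (II-1)} $\a=(n)$ and $\b=(1),\ (2),\ (n-1),\ (n)$ or $(1,n-1)$.

{\rm (II-2)} $\a=(n)$ and $\b=(3)$ or $(1,1)$.

{\rm (II-3)} $\a=(n)$, $q=1$ and $\ell\le5$.

{\rm (II-4)} $\a=(n)$, $d_2(\b)\le10$ and $\ell=3$.

{\rm (II-5)} $\a=(n)$ and $\ell=2$.

{\rm (III-1)} $\ell=2$, $p=1$ and $q\le2$.

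{\rm (III-2)} $\ell=2$, $p=1$, $q=3$, $|\b|=n$, and either $\alpha_1\le3$ or $\min\beta_i=1$.

{\rm (III-3)} $\ell=2$, $\a=(n-1)$ or $(1,n-1)$, and $d_1(\b)\le6$.

{\rm (III-4)} $\ell=2$, $\a=(1,1)$ and $\b=(h,n-h)$ for some $h$.
\end{theorem}

\begin{theorem}\label{t:sq}
Assume \eqref{e:norm} and $|\sq|=\infty$. Then $\M_{\a,\b}(R)$ is of finite type if and only if one of the following holds, possibly after exchanging $\a$ and $\b$.

{\rm (i)} {\rm (II-1)}, {\rm (II-3)} or {\rm (II-5)}.

{\rm (ii)} {\rm (II-4)} with $\b\ne(1,1,1,1)$.

{\rm (iii)} $\a=(n)$, $\b=(3)$ and $\ell\le7$.
\end{theorem}

\begin{remark}
(i) For $\ell\ge6$ only (I-1), (II-1) and (II-2) remain in Theorem \ref{t:main}. These are the spherical double flag varieties of type D in Stembridge's list \cite{S}.

(ii) The hypothesis on $2$, which is also made in \cite{M2}, cannot be removed from Theorem \ref{t:main}. Let $\F$ be algebraically closed of characteristic $2$, let $R=\F[t]/(t^4)$, and take the group of the split quadratic form $Q$. For the pair of lines $Re_1$, $R(e_1+t^2w)$ with $w\in Re_2+\dots+Re_{2n-1}$, the value $Q(w)$ modulo $t^2$ is an invariant up to squares of units. The values $1+ct$ $(c\in\F)$ are inequivalent, so (I-1) fails. We do not obtain the classification in residue characteristic $2$.
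\end{remark}

Section 2 fixes notation. Section 3 proves the two propositions and the necessity of the conditions in both theorems. Section 4 gives a criterion for finite type in terms of the eigenvalues of a pencil of matrices. We verify it in Section 5, which completes Theorem \ref{t:main}. Section 6 completes Theorem \ref{t:sq}. Section 7 contains two general lemmas used in Sections 4--6.

Several of our tools adapt known ideas. Lemma \ref{l:res} is an analogue, for valuations, of the isotropy of the global nilpotent cone \cite{L,Gi}. The trace argument in Section 6 follows Crawley-Boevey \cite{CB}. Lemma \ref{l:red} uses the reduction steps for matrix problems, as in \cite{Dr}. Conditions like those in Lemma \ref{l:char} occur in the description of the parabolic Hitchin image by Baraglia and Kamgarpour \cite{BK}.

\section{Preliminaries}

By \cite{H}, a chain ring has the form $R=\O/\pi^\ell\O$ for a discrete valuation ring $\O$ with uniformizer $\pi$. Let $K$ be the fraction field of $\O$, let $v$ be its valuation, and put $R_j=\O/\pi^j\O$. We write $\Mat$ for the full matrix algebra.

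Over these local rings every isotropic flag is standard in some hyperbolic basis. Flags and elements of $G$ therefore lift to $\O$. Two flags that agree modulo $\pi^j$ are conjugate under an element congruent to $1$ modulo $\pi^j$.

We complete a flag $m$ by adding the orthogonal complements of its members. The ranks of the successive quotients are then the blocks. Let $*$ be the adjoint involution and $\g=\{x\mid x^*=-x\}$. Let $\P(m)$ be the algebra of matrices preserving the completed flag, and put $\p(m)=\P(m)\cap\g$. Let $\n(m)\subset\p(m)$ consist of the elements acting by zero on the successive quotients. For a pair $m=(m_1,m_2)$ we write $\P_i,\p_i,\n_i$ and $A(m)=\P_1\cap\P_2$.

The trace form is perfect on $\g$, and $\p_i^\perp=\n_i$. Since $R$ is self-injective, over $R$ we have
\begin{equation}\label{e:perp}
(\n_1\cap\n_2)^\perp=\p_1+\p_2,\qquad(\p_1\cap\p_2)^\perp=\n_1+\n_2.
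\end{equation}

Let $A$ be a finite $R$-algebra with an $R$-linear involution and radical $J$. Put $U(A)=\{a\mid a^*a=1\}$. We call $A$ \emph{split} if $A/J$ is a product of matrix algebras over $\F$. An \emph{orthogonal factor} of a split $A$ is a $*$-stable simple factor of $A/J$ whose involution comes from a symmetric form. The next facts are standard, since $2$ is invertible \cite[\S\S2--3]{QSS}.

\begin{lemma}\label{l:qss}
{\rm (i)} Unitary elements and symmetric idempotents lift modulo a $*$-stable nilpotent ideal. Two symmetric units are congruent $(s'=a^*sa$ with $a$ a unit$)$ if they are congruent modulo such an ideal.

{\rm (ii)} Witt cancellation holds for orthogonal sums of nondegenerate $R$-spaces equipped with two isotropic flags.
\end{lemma}

\begin{lemma}\label{l:mono}
Infinite type is preserved when the flags are refined or $\ell$ is increased. It also passes from $(n',\a',\b')$ to $(n,\a,\b)$ if $\alpha'_i\le\alpha_i$, $n'-|\a'|\le n-|\a|$, and the same inequalities hold for $\b',\b$.
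\end{lemma}

\begin{proof}
In the first two cases there is an equivariant surjection. In the last case, add a fixed pair of the complementary type and apply Lemma \ref{l:qss} (ii).
\end{proof}

\begin{lemma}\label{l:two}
Let $\ell=2$ and let $m_1,\dots,m_k$ be flags spanned by basis vectors. Let $H\subset G(\F)$ be the stabilizer of their reductions. The $G(R)$-orbits meeting the fibre over these reductions correspond bijectively to the $H$-orbits on the $\F$-space $(\bigoplus_i\g/\p_i)/\g$.
\end{lemma}

\begin{proof}
The fibre consists of the tuples $((1+\pi x_i)m_i)$ with $x_i\in\g/\p_i$. The algebra $\bigcap\P_i$ is spanned by matrix units, so $H$ lifts to the stabilizer of $(m_i)$ by Lemma \ref{l:qss} (i). The group preserving the fibre is generated by these lifts, acting by conjugation, and by $1+\pi\g$, acting by translation.
\end{proof}

\section{Exclusion of multiple flag varieties of infinite type}

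\subsection{Proof of Propositions \ref{p:ring} and \ref{p:three}}

Define $Z\in\g$ by $Ze_1=e_{2n-1}$, $Ze_2=-e_{2n}$ and $Ze_i=0$ for $i>2$.

Let $R$ be arbitrary and $\M(R)$ of finite type. Let $V,W$ be the largest members of the first two flags, named so that their ranks satisfy $a\le b$. The smallest ideal $I$ with $V\subset W+IR^{2n}$ is an invariant. For $V=(1+xZ)\langle e_1,\dots,e_a\rangle$ and $W=\langle e_1,\dots,e_b\rangle$ it is $xR$. So $R$ has finitely many principal ideals, and hence finitely many ideals.

Thus $R$ is a finite product of Artinian local rings. A factor with finite residue field is finite. A factor with infinite residue field has $\dim\mathfrak m/\mathfrak m^2\le1$, so it is a chain ring. As $G$ and $\M$ commute with products of rings, Proposition \ref{p:ring} follows.

For Proposition \ref{p:three} we may take $k=3$ and $\ell=2$. Apply Lemma \ref{l:two} to the standard flags. The linear form $\xi(x)=(xe_1,e_2)$ vanishes on every $\p_i$. Suppose $h\in H$ carries the class of $(0,Z,cZ)$ to that of $(0,Z,c'Z)$. The first component shows that the translation involved lies in $\p_1$. Applying $\xi$ to the other two gives $\xi(hZh^{-1})=1$ and then $c=c'$. \hfill$\square$

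\subsection{Families obtained from general linear groups}

\begin{lemma}\label{l:gl}
Let $\d_1,\d_2,\d_3$ be, in any order, one of the triples
$$(1^3),(1^3),(1^3);\qquad(2^2),(1^4),(1^4);\qquad(3^2),(2^3),(1^6),$$
and let $e$ be their common sum. If $\d_3$ has at most $\ell$ terms, then ${\rm GL}_e(R)$ has infinitely many orbits on pairs of flags in $R^e$ with blocks $\d_1,\d_2$.
\end{lemma}

\begin{proof}
These are the minimal imaginary roots of $\widetilde E_6,\widetilde E_7,\widetilde E_8$. Over an infinite field, infinitely many simple regular representations have this dimension vector \cite{DR}. They give infinitely many triples of flags $T_y$ in $\F^e$ with $\Hom(T_y,T_{y'})=0$ for $y\ne y'$.

Make the third flag standard. Let $w_1\le\dots\le w_e$ take consecutive integer values on its blocks, and put $\Lambda=\bigoplus\pi^{w_i}\O e_i$. Lift the first two flags of $T_y$ to $\O^e$ and extend them to $K^e$. Their intersections with $\Lambda$ give a pair $X_y$ of flags in $\Lambda/\pi^\ell\Lambda$.

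An isomorphism $X_y\to X_{y'}$ lifts to $g_1,g_2\in{\rm GL}(\Lambda)$, where $g_i$ respects the $i$-th flags, and
$$g_1-g_2\in\pi^\ell\End(\Lambda)\subset\pi\Mat(\O).$$
Since $\det g_1$ is a unit, there is $c\ge0$ such that $\pi^cg_1$ is integral with nonzero reduction. This is also the reduction of $\pi^cg_2$, so it respects the first two flags. It preserves the third, because the $(i,j)$ entry of $g_1$ has valuation at least $w_i-w_j$. Hence $y=y'$.
\end{proof}

\begin{proposition}\label{p:inf}
$\M_{\a,\b}(R)$ is of infinite type in each of these cases.

{\rm (a)} $\ell\ge3$ and $d_2(\a),d_2(\b)\ge6$.

{\rm (b)} $d_2(\a),d_2(\b)\ge8$.

{\rm (c)} $\ell\ge4$, $\a=(n)$ and $d_2(\b)\ge8$.

{\rm (d)} $\a=(\alpha)$, $4\le\alpha\le n-2$ and $d_2(\b)\ge12$.

{\rm (e)} $\ell\ge3$, $\a=(n)$ and $d_2(\b)\ge12$.

{\rm (f)} $\ell\ge6$, $\a=(n)$, $\b=(\beta)$ and $4\le\beta\le n-2$.

{\rm (g)} $d_1(\a),d_1(\b)\ge5$.

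{\rm (h)} $\ell\ge4$, $\a=(1)$ and $d_1(\b)\ge5$.

{\rm (i)} $d_2(\a)\ge6$ and $d_1(\b)\ge7$.
\end{proposition}

\begin{proof}
Say that $\a$ contains $\d$ if we can place the terms of $\d$, in order, in distinct blocks of $\a$, and their mirror images in the mirror blocks, without exceeding the size of any block. Then:
\begin{itemize}
\item $\a$ contains $(1^r)$ if $d_2(\a)\ge2r$;
\item $(n)$ contains $(s^2)$ if $n\ge2s$;
\item $(\alpha)$ contains $(2^3)$ if $4\le\alpha\le n-2$.
\end{itemize}
In each of (a)--(f), therefore, $\a$ and $\b$ contain some $\d_1$ and $\d_2$ as in Lemma \ref{l:gl}. Adding a fixed pair to the hyperbolic pairs $X_y\oplus X_y^*$ gives points of $\M_{\a,\b}(R)$. They fall into infinitely many orbits by the Krull--Schmidt theorem.

Lemma \ref{l:mono} reduces (g) and (h) to $\M_{(1,1),(1,1)}$ and $\M_{(1),(1,1)}$ with $n=3$. The group ${\rm SO}_6$ acts through its adjoint group ${\rm PGL}_4$, and $M_{(1)}$ and $M_{(1,1)}$ become the varieties of flags with blocks $(2^2)$ and $(1^4)$. So Lemma \ref{l:gl} applies.

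Lemma \ref{l:mono} reduces (i) to $\ell=2$, $n=4$, $\b=(1,1,1)$ and $\a=(2)$, $(3)$ or $(1,3)$. We may replace $\b$ by $(1,1,1,1)$, and we take its standard flag, with stabilizer $B$. For the other flag take the coordinate flag whose parabolic subgroup $P$ has the roots $\gamma$ with $\gamma(x)\ge0$, where, respectively,
$$x=(1,1,0,0),\qquad(1,1,-1,0),\qquad(1,2,-1,-1).$$
By Lemma \ref{l:two} we must study $H=B\cap P$ acting on $N=\g/(\mathfrak b+\p)$.

Grade $\g$ by the cocharacter $(1,1,0,0)$. The positive roots of $\g_0$ are $\epsilon_1-\epsilon_2$ and $\epsilon_3\pm\epsilon_4$. They are $\le0$ on $x$, so $\g_{\ge0}\subset\mathfrak b+\p$. The image $N'$ of $\g_{-1}$ in $N$ is therefore $H$-stable, and $H$ acts on it through its image in the Levi subgroup of $\g_0$. That image has dimension $7,5,5$ in the three cases. The dimension of $N'$ is the number of roots $\epsilon_i\pm\epsilon_j$ $(i\le2<j)$ that are positive on $x$, namely $8,6,6$. As $\F$ is infinite, there are infinitely many orbits.
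\end{proof}

\subsection{Necessity in Theorem \ref{t:main}}\label{s:nec}

This subsection applies to every infinite $\F$. Let $\M_{\a,\b}(R)$ be of finite type. Under \eqref{e:norm}, $d_2(\a)=4$ means $\a=(1)$ or $(n)$. Also $d_2(\a)=6$ means $\a=(1,1)$, $(1,n-1)$, or $(\alpha)$ with $2\le\alpha\le n-1$.

If $\a=(1)$, then (h) gives (I-1) or (I-2). If $\a=(n)$, then (c), (e) and (f) give one of the conditions (II).

It remains to consider $d_2(\a),d_2(\b)\ge6$. Then $\ell=2$ by (a), and $d_1(\a),d_1(\b)\le6$ by (i). By (b) we may suppose $d_2(\a)=6$. If $\a=(n-1)$ or $(1,n-1)$, we have (III-3). If $\a=(1,1)$, then (g) gives (III-4), or (III-1) with $\a,\b$ exchanged. Otherwise $\a=(\alpha)$ with $\alpha\le n-2$, and (d) gives (III-1) or (III-2). \hfill$\square$

\subsection{Necessity in Theorem \ref{t:sq}}

Let $|\sq|=\infty$. If neither $\a$ nor $\b$ is $(n)$, we reduce to $n=\ell=2$ and $\a=\b=(1)$. In Lemma \ref{l:two} the group $H$ then acts on a hyperbolic plane by isometries and scalars. The square class of $(w,w)$ is an invariant, so the type is infinite.

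By Section \ref{s:nec} and Lemma \ref{l:mono}, it remains to exclude three cases with $\a=(n)$. We list them with an auxiliary type $\c$:
$$(n,\b,\ell;\c)=(3,(1^2),4;(1^2)),\quad(5,(1^4),3;(3)),\quad(5,(3),8;(1^4)).$$
By \cite[Theorem 1.7 (II)]{M2}, $M_{(n)}\times M_\b\times M_\c$ is of finite type over $\overline\F$ whenever one of $\b,\c$ is $(1,1)$ or $(3)$. In our three cases its dimension equals $\dim G$. So there is an open orbit with finite stabilizers, and it has an $\F$-point $(m_1,m_2,m_3)$. The Cayley transform shows that $\p_1\cap\p_2\cap\p_3=0$ at this point.

Make $m_3$ standard. Form $\Lambda$ and a pair $m$ in $\Lambda/\pi^\ell\Lambda$ as in Lemma \ref{l:gl}, using isotropic lifts and weights with $w_{2n+1-i}=-w_i$. The lattice $\Lambda$ is self-dual. The $(i,2n+1-i)$ entries of a skew matrix vanish, and $w_j-w_i\le\ell-1$ for all other entries.

A skew element $f\in A(m)$ therefore lifts to skew $f_1,f_2\in\End(\Lambda)$, preserving the respective flags, with $f_1-f_2\in\pi\Mat(\O)$. If $f_1\notin\pi\Mat(\O)$, its leading term is a nonzero element of $\p_1\cap\p_2\cap\p_3$, exactly as in Lemma \ref{l:gl}. Hence $f_1\in\pi\Mat(\O)$, and $f$ is nilpotent.

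So all skew elements of $\overline A=A(m)/J$ are nilpotent. The involution then fixes the centre. On each simple factor, the reduced trace form is nondegenerate on the skew elements and vanishes on their squares. Thus $\overline A$ has no nonzero skew elements, and it is a product of fields with trivial involution. Let $L$ be one of them.

Multiplying the form by $c\in R^\times$ gives another point of $\M_{\a,\b}(R)$. The points given by $c$ and $c'$ are conjugate only if $c/c'=a^*a$ with $a\in A(m)$, so only if $c/c'$ is a square in $L$. Only finitely many square classes of $\F$ become trivial in the finite extension $L$. Hence there are infinitely many orbits. \hfill$\square$

\section{A criterion for finite type}

For $\phi_1,\phi_2\in\g(\O)$ put
\begin{equation}\label{e:pencil}
\Phi=(1-z)\phi_1+z\phi_2,\quad\det(1-y\Phi)=\sum_{j\ge0}f_j(z)y^{2j},\quad\rho=\min_{j\ge1}\frac{v(f_j)}{2j}.
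\end{equation}
Here $v(f_j)$ is the least valuation of a coefficient of $f_j$. Consider the following condition on $(\a,\b,\ell)$.

\medskip
\noindent{\bf (N)} \emph{For every discrete valuation ring $\O$ in which $2$ is invertible, every pair in $\M_{\a,\b}(\O)$, and all $\phi_i\in\n_i$ with $\phi_1\equiv\phi_2$ modulo $\pi^\ell$, we have $\rho>\ell-1$.}

\begin{proposition}\label{p:crit}
Assume {\rm (N)}. Then $A(m)$ is split for all $m\in\M_{\a,\b}(R_j)$ with $j\le\ell$. Moreover, $\M_{\a,\b}(R)$ is of finite type if $|\sq|<\infty$, or if no $A(m)$ with $2\le j\le\ell$ has an orthogonal factor.
\end{proposition}

The main step says that a family of pairs is infinitesimally trivial modulo $\pi^\ell$.

\begin{lemma}\label{l:res}
Assume {\rm (N)}. Let $\partial$ be a derivation of $\O$ with $\partial\pi=0$. Let $(m_1,m_2)\in\M_{\a,\b}(\O)$, and let $C_i\in\g(\O)$ be such that $\partial+C_i$ preserves the completed flag $m_i$. Then $C_1-C_2\in\p_1+\p_2+\pi^\ell\g$.
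\end{lemma}

\begin{proof}
By \eqref{e:perp} it suffices to show that
$$\alpha=\tr(\phi_1C_1)-\tr(\phi_2C_2)$$
satisfies $v(\alpha)>\ell-1$ for all $\phi_1,\phi_2$ as in (N).

Put $\O_1=\O[t]/(t^{2n}-\pi)$, with fraction field $K_1$, and put $c=\pi^{\ell-1}t$. Extend $\partial$ by $\partial t=\partial z=0$. By (N), the characteristic polynomial of $\Phi/c$ has coefficients in $D=\O_1[z]_{(t)}$. So $\Lambda=\sum_{i<2n}(\Phi/c)^iD^{2n}$ is a $D$-lattice stable under $\Phi/c$. Put
$$\E=\Lambda\cap K_1[z]^{2n},\qquad\E'=\Lambda\cap K_1[z^{-1}]^{2n}.$$
The $\O_1[z]$-module $\E$ is finitely generated and $\E[1/t]$ is free. Also $\E/t\E\subset\Lambda/t\Lambda$ is torsion-free over $\F[z]$. Hence $\E$ is projective, and so is $\E'$ over $\O_1[z^{-1}]$. Both localize to $\Lambda$.

A projective module admits an operator satisfying the Leibniz rule for $\partial$. So there are $B\in\Mat(K_1[z])$ and $B'\in\Mat(K_1[z^{-1}])$ such that $\partial+B$ preserves $\E$ and $\partial+B'$ preserves $\E'$.

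The fibres of $\E$ at $z=0,1$ and of $\E'$ at $z=\infty$ are lattices in $K_1^{2n}$. By adding endomorphisms of $\E$ and $\E'$, we can prescribe the induced operators on these three fibres. At $0$ and $1$, we prescribe operators that kill a basis of the fibre adapted to $m_1$ and $m_2$, respectively. At $\infty$, take a basis $(b_i)$ of $\O_1^{2n}$ such that $(t^{k_i}b_i)$ is a basis of the fibre, and prescribe the operator killing the $b_i$. Then $B(0)-C_1$ preserves $m_1$, $B(1)-C_2$ preserves $m_2$, and $B'(\infty)$ is integral. In particular
$$\alpha=\tr(\phi_1B(0))-\tr(\phi_2B(1)).$$

Both $B-B'$ and $\Phi/c$ preserve $\Lambda$. Therefore
$$h=\tr(\Phi(B-B'))\in cD\cap K_1[z^{\pm1}]=c\,\O_1[z^{\pm1}].$$
So the residue of $h\,dz/(z(1-z))$ at $\infty$ lies in $c\O_1$. Applying the residue theorem to the term containing $B$, we find that this residue is
$$-\alpha-\tr((\phi_2-\phi_1)B'(\infty)).$$
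The last trace lies in $\pi^\ell\O_1$. Hence $\alpha\in c\O_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:crit}]
We use induction on $j$. For $j=1$, the Bruhat decomposition gives a hyperbolic basis adapted to both flags. So there are finitely many orbits. Also $A(m)$ is spanned by matrix units, including the diagonal ones, so it is split.

Let $1\le j<\ell$ and fix $m=(m_1,m_2)$ over $R_{j+1}$. Put
$$A=\P_1\cap(\P_2+\pi^j\Mat(R_{j+1})),\qquad N=\Mat(\F)/(\P_2\bmod\pi).$$
The algebra $A$ maps onto $A(m\bmod\pi^j)$ with nilpotent kernel, so it is split. Writing $a\in\P_2+\pi^j\delta(a)$ defines a derivation $\delta:A\to N$ commuting with $*$.

Each orbit lying over the orbit of $m\bmod\pi^j$ contains a pair
$$m_x=(m_1,(1+\pi^jx)m_2),\qquad x\in N^-=\g(\F)/\p_2.$$
Two such pairs are conjugate exactly when they are conjugate under $U(A)$, which acts by $x\mapsto(ax+\delta(a))a^{-1}$. Moreover $A(m_x)$ is the kernel of $\delta_x(a)=\delta(a)+ax-xa$. The induction step thus follows from Lemma \ref{l:red}, once we check its hypothesis \eqref{e:hyp}.

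Lift $m$ to $\O$, and lift $x,y\in N^-$ to $\g(\O)$. Over $\O[s]_{(\pi)}$, with $\partial=d/ds$, put
$$X=\pi^j(x+sy),\qquad g=(1+X/2)(1-X/2)^{-1}.$$
Apply Lemma \ref{l:res} to $(m_1,gm_2)$, with $C_1=0$ and $C_2=-(\partial g)g^{-1}$. Modulo $\pi^{j+1}$ we have $C_2\equiv-\pi^jy$. So $\pi^jy\equiv a+b$ with $a\in\p_1$ and $b\in g\p_2g^{-1}$. Since $\F$ is infinite, we can specialize $s$ to an element of $\O$ whose residue $c$ is nonzero and is not a root of any denominator. Then $a\in A$ and $\delta_{x+cy}(a)=y$, as required.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

By Section \ref{s:nec} and Proposition \ref{p:crit}, it remains to verify (N) in the listed cases. Suppose instead that $\rho\le\ell-1$.

Extend $v$ to $\overline K$ and choose $\varpi\in\overline K$ with $v(\varpi)=\rho$. Let $\bar f_j(z)$ be the reduction of $f_j/\varpi^{2j}$. Some $\bar f_j$ with $j\ge1$ is nonzero. For any such $j$, let $r$ and $s$ be its orders of vanishing at $z=0$ and $z=1$.

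Apply Lemma \ref{l:char} to $\Phi/\varpi$ at $z=0$ and at $z=1$. By Gauss's lemma, an integral polynomial that is a square reduces to a square, so the conclusions pass to the $\bar f_j$. Also, the coefficient of $z^i$ in $f_j$ has valuation at least $i\ell$. Hence $r,s\ge1$ and
\begin{equation}\label{e:ineq}
2j\le d_r(\a),\qquad2j\le d_s(\b),\qquad r+s\le\deg\bar f_j\le2j\rho/\ell\le2j(1-1/\ell).
\end{equation}
A polynomial $1+ct$ with $c\ne0$ is not a square, so Lemma \ref{l:char} (ii) gives:

\medskip
\noindent$(\ast)$ If $d_1(\b)\le2h$ and $\bar f_h$ has a simple zero at $1$, then $\bar f_{hi}\ne0$ for some $i\ge2$. The same holds for $\a$ at $0$.

\subsection{Proof of (I)}

Here $d_r(\a)\le r+2$. Since $r+s<2j$, we get $r=2j-2$, $s=1$ and $j\ge2$. Then \eqref{e:ineq} gives $2j\le\ell$ and $2j\le d_1(\b)$. The first inequality excludes (I-2). In (I-1), the second leaves only $j=2$, contrary to $(\ast)$.

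\subsection{Proof of (II)}\label{s:II}

Here $r\ge j$, so $s\le j(1-2/\ell)$ and $s\le j-1$. Let $c_j$ be the coefficient of $z^j$ in $\bar f_j$. Since $\phi_1^2=0$, Lemma \ref{l:char} (ii) shows that
\begin{equation}\label{e:S}
S(u)=1+\sum_{j\ge1}c_ju^j\quad\text{is a square.}
\end{equation}

(II-1) We have $d_i(\b)\le2i+2$ for all $i$. Hence $\bar f_j=c_jz^j(1-z)^{j-1}$ for $j\ge2$, and $\bar f_1(1)=0$.

The Jordan blocks $\nu_1\ge\nu_2\ge\cdots$ of $\phi_2$ satisfy $\nu_1\le4$, $\nu_1+\nu_2\le6$ and $\nu_1+\nu_2+\nu_3\le8$. Even blocks of an element of $\g$ occur in pairs. Thus $\phi_2^3=0$ and $\phi_2^2$ has rank at most $2$. By Lemma \ref{l:char} (iii), $\sum_{j\ge2}c_jt^{j-1}$ is a square. So the largest $j$ with $c_j\ne0$ is odd. By \eqref{e:S} it is even, a contradiction.

(II-2) For $\b=(3)$ we have $2j\le\min(3s,s+6)$, which forces $3\le j\le5$ and $s=j-1$. For $\b=(1,1)$ we have $2j\le s+4$, which forces $2\le j\le3$ and $s=j-1$. In both cases $r=j$, so $S\ne1$. But neither $1+c_3u^3+c_4u^4+c_5u^5$ nor $1+c_2u^2+c_3u^3$ is a square unless it equals $1$.

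(II-3) We would have $2j\le3s\le9j/5$.

(II-4) We have $6s\le2j\le d_s(\b)$, whereas $d_s(\b)\le5s$ for $s\ge2$. So $s=1$ and $3\le j\le5$. Then $r+1\le4j/3$ gives $r=j$, and we conclude as in (II-2).

(II-5) We would have $s\le0$.

\subsection{Proof of (III)}

Here $r+s\le j$.

(III-1) We would have $r+s\ge2j/3+2j/5>j$.

(III-2) We have $r\ge2j/3$ and $s\ge j/3$, so equality holds in both. Then $d_{2s}(\a)=d_s(\b)=6s$, whence $\alpha_1\ge2s$ and $\min\beta_i\ge s$. Only $s=1$, $j=3$ is possible, contrary to $(\ast)$.

(III-3) We have $r\ge j-1$. So $s=1$, $r=j-1$ and $j\in\{2,3\}$. Now $(\ast)$ for $\a$ excludes $j=2$, and $(\ast)$ for $\b$ excludes $j=3$.

(III-4) We have $r\ge2j-4$ and $s\ge j/2$. So $j=2$ and $r=s=1$, contrary to $(\ast)$ for $\b$.

This proves Theorem \ref{t:main}. \hfill$\square$

\section{Proof of Theorem \ref{t:sq}}

Necessity was shown in Section 3. The listed cases satisfy (N) by Section 5, and the list is stable under decreasing $\ell$. By Proposition \ref{p:crit} it suffices to show that $A(m)$ has no orthogonal factor for $m\in\M_{(n),\b}(R)$.

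Suppose it has one. Lift a symmetric idempotent of rank one in that factor, and replace $R^{2n}$ by the image of the lift. This orthogonal summand carries two flags, the first a Lagrangian, and the blocks of the second have not increased. We keep the notation $n,\b,m$ for the summand, allowing $n=1$.

Now $A(m)/J=\F$, so $\p_1\cap\p_2\subset J$. In particular the second flag is nontrivial. One of the following holds.

(A) $d_i(\b)\le2i+2$ for all $i$.

(B) $d_1(\b)\le3$ and $\ell\le5$.

(C) $\ell=2$; or $\ell=3$, $d_1(\b)\le8$ and $d_2(\b)\le10$.

(D) $\b=(3)$ and $\ell\le7$.

Lift $m$ to $\O$. Choose a block of $m_2$ other than the middle one, of size $1$ if possible. Take a hyperbolic basis adapted to $m_2$ in which $J$ acts on this block by strictly triangular matrices modulo $\pi$.

Let $\psi\in\g(\O)$ be diagonal in this basis and supported on the chosen block and its mirror image. In (A), (B) and (C) its nonzero entries are $1,-1$. In (D) they are $1,1,1,-1,-1,-1$. Then $\tr(\psi f)\in\pi R$ for all $f\in\p_1\cap\p_2$. By \eqref{e:perp} there are $\phi_i\in\n_i(\O)$ with
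$$\phi_1\equiv\phi_2+\pi^{\ell-1}\psi\pmod{\pi^\ell}.$$
We shall form a pencil \eqref{e:pencil} starting at $\phi_1$, and define $\varpi,\bar f_j,r,s,c_j$ as in Section 5. In every case $r\ge j$ and \eqref{e:S} holds. We also use the following fact.

\medskip
\noindent$(\ast\ast)$ If $1+c_1u+c_3u^3+c_6u^6$ is a square, then $c_1=0$.

\medskip
\noindent Indeed, a square root $1+au+bu^2+cu^3$ satisfies $a^2+2b=b^2+2ac=bc=0$, so $a=0$.

\subsection{Cases (A) and (B)}

Use the pencil of $\phi_1$ and $\phi_2$. The polynomial $f_1$ vanishes at $0$ and $1$, so
$$f_1=\tfrac12\tr((\phi_2-\phi_1)^2)\,z(1-z),\qquad v(f_1)=2\ell-2.$$
Thus $\rho\le\ell-1$, with equality exactly when $c_1\ne0$. Since $\psi$ has rank $2$, the $i\times i$ minors of $\phi_2-\phi_1$ have valuation at least $i\ell-2$. Hence
\begin{equation}\label{e:deg}
r+s\le\deg\bar f_j\le2j-(2j-2)/\ell,
\end{equation}
and the last inequality is strict if $c_1=0$. We still have $2j\le d_s(\b)$.

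In case (A) we obtain $\bar f_j=c_jz^j(1-z)^{j-1}$ for $j\ge2$, and $\bar f_1=c_1z(1-z)$. The argument for (II-1) in Section \ref{s:II} gives a contradiction.

In case (B) we have $s\ge2j/3$, so \eqref{e:deg} gives $(2j-2)/5\le\lfloor j/3\rfloor$. Hence $j\in\{1,3,6\}$ and $r=j$, so $S\ne1$. By $(\ast\ast)$ we have $c_1=0$. The strict inequality then excludes $j=6$, leaving $S=1+c_3u^3$ with $c_3\ne0$. This is not a square.

\subsection{Case (C)}

Use the pencil of $\phi_1$ and $\phi'_2=\phi_2+\pi^{\ell-1}\psi$. The nonzero eigenvalues of $\phi_2'$ are $\pm\pi^{\ell-1}$. So $\rho\le\ell-1$, and $\bar f_1(1)\ne0$ if equality holds. As $\phi_1\equiv\phi'_2$ modulo $\pi^\ell$, the degree bound in \eqref{e:ineq} holds. Let $\nu_1\ge\nu_2\ge\cdots$ be the Jordan blocks of $\phi'_2$ at zero. Lemma \ref{l:char} (i) gives
$$2j\le2+\nu_1+\dots+\nu_s.$$

If $\ell=2$, then $s=0$ and $r=j=1$. So $S=1+c_1u$ with $c_1\ne0$, which is impossible.

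Let $\ell=3$. We claim that $\nu_1\le5$. If $\b$ has no block of size $1$, then $d_1(\b)=d_2(\b)/2\le5$. Otherwise the flag induced on the generalized kernel of $\phi_2'$ has $d_1\le6$ and $d_2\le8$. Since even Jordan blocks occur in pairs, $\nu_1=6$ is impossible. This proves the claim.

Now $6s\le2j\le2+5s$, so $(j,s)$ is $(1,0)$, $(3,1)$ or $(6,2)$, and $r=j$ in each case. The last two possibilities require $\rho=\ell-1$, which implies $\bar f_1\ne0$. Hence $c_1\ne0$ in any event, contrary to $(\ast\ast)$.

\subsection{Case (D)}

Use the pencil of $\phi_1$ and $\phi'_2=\phi_2+\pi^{\ell-1}\psi$ again. As before, $\rho\le\ell-1$ and the degree bound in \eqref{e:ineq} holds. Now $\phi'_2$ is diagonalizable over $K$, with eigenvalues $\pm\pi^{\ell-1}$ three times each and the rest zero. Hence $f_j$ vanishes at $1$ to order at least $2j-6$.

Put $\epsilon=\pi^{2\ell-2}/\varpi^2$, which is integral. Expanding the determinant in an eigenbasis of $\phi'_2$ shows that $\sum_jf_j\varpi^{-2j}u^j$ lies in the ideal $(1-\epsilon u,1-z)^3$. Substitute $u=w/z$ and write the resulting polynomial as
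$$\sum_j\frac{f_j(z)}{\varpi^{2j}z^j}w^j=\sum_i(1-z)^iQ_i(w).$$
Then $Q_0=(1-\epsilon w)^3$ and $\deg Q_i\le3+i/2$. For $i=1,2$, the polynomial $(1-\epsilon w)^{3-i}$ divides $Q_i$. The quotients are integral, of degree at most $1$ and $3$ respectively.

Since $\ell\le7$, a nonzero $\bar f_j$ satisfies $2j-6\le\deg(\bar f_j/z^j)\le5j/7$. So $j\le4$, and these degrees are at most $0,1,2,2$ for $j=1,2,3,4$. Therefore $\bar Q_i=0$ for $i\ge3$, $w^2\mid\bar Q_1$ and $w^3\mid\bar Q_2$. It follows that $\bar Q_1=0$ and $\bar Q_2=c(1-\bar\epsilon w)w^3$ for some constant $c$. Setting $z=0$ gives
$$S(w)=(1-\bar\epsilon w)\bigl((1-\bar\epsilon w)^2+cw^3\bigr).$$
Here $(\bar\epsilon,c)\ne(0,0)$, because some $\bar f_j$ with $j\ge1$ is nonzero. If $\bar\epsilon\ne0$, the root $1/\bar\epsilon$ has multiplicity $1$ or $3$. If $\bar\epsilon=0$, then $S$ has degree $3$. Both contradict \eqref{e:S}.

This proves Theorem \ref{t:sq}. \hfill$\square$

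\section{Appendix}

\subsection{A reduction lemma}

Let $A$ be a split finite $R$-algebra with involution and radical $J$. Let $N$ be a finite-dimensional $\F$-space which is an $A$-bimodule, with $R$ acting through $\F$ on both sides. Assume that $N$ has a linear involution with $(axb)^*=b^*x^*a^*$, and put $N^-=\{x\mid x^*=-x\}$.

Let $\delta:A\to N$ be an $R$-linear derivation commuting with $*$. The group $U(A)$ acts on $N^-$ by $x\mapsto(ax+\delta(a))a^{-1}$. For $x\in N^-$ put $\delta_x(a)=\delta(a)+ax-xa$ and $A_x=\ker\delta_x$.

\begin{lemma}\label{l:red}
Suppose that
\begin{equation}\label{e:hyp}
\text{for all $x,y\in N^-$ there is $c\in\F^\times$ with $y\in\delta_{x+cy}(A)$.}
\end{equation}
Then the following hold.

{\rm (i)} Every $A_x$ is split.

{\rm (ii)} $A_x+J=A$ for some $x$.

{\rm (iii)} $U(A)$ has finitely many orbits on $N^-$ if $|\sq|<\infty$, or if no $A_x$ has an orthogonal factor.
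\end{lemma}

\begin{proof}
We use induction on $\dim N$, the case $N=0$ being trivial. Suppose first that $N'$ is a nonzero proper $*$-stable sub-bimodule. The hypothesis passes to $N/N'$. For $x\in N^-$, the algebra $A'=\delta_x^{-1}(N')$ is therefore split.

The triple $(A',N',\delta_x)$ also satisfies \eqref{e:hyp}: an element $a$ with $\delta_{x+x'+cy}(a)=y$, where $x',y\in N'$, lies in $A'$. The $U(A')$-orbits on $N'^-$ correspond to the $U(A)$-orbits meeting $x+N'^-$, and $A'_{x'}=A_{x+x'}$. This gives (i) and (ii). By (ii) for $A'$, an orthogonal factor of $A'$ yields one of some $A_{x+x'}$. So (iii) follows too.

Now suppose there is no such $N'$. Then $JN=NJ=0$, and $\delta(J)$ is a $*$-stable sub-bimodule.

(A) Case $\delta(J)=N$. Here $A_x+J=A$ for every $x$. The Cayley transform of a skew element $j\in J$ acts as translation by $\delta(j)$. So there is one orbit.

(B) Case $\delta(J)=0$. By Lemma \ref{l:qss} (i) we may replace $A$ by $A/J=\prod\End(E_i)$. Derivations of this algebra are inner. After translating by an element of $N^-$, we may thus assume $\delta=0$. Then (ii) holds with $x=0$, and \eqref{e:hyp} gives $y\in[A,y]$ for all $y\in N^-$.

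The involution of $A$ permutes the indices, say $i\mapsto i^*$. Take a simple sub-bimodule $N_0\cong\Hom(E_i,E_j)$, so that $N=N_0+N_0^*$ and $N_0^*\cong\Hom(E_{j^*},E_{i^*})$. If $j=i^*$, then $N\cong E_j\otimes E_j\otimes W$, and $*$ is the flip tensored with an involution of $W$. This forces $\dim W=1$. So $N$ is the representation space of a quiver with one arrow, or with two arrows having distinct sources and distinct targets.

We claim that all representations in $N^-$ are nilpotent. An oriented cycle can arise in three ways.
\begin{itemize}
\item There are loops at $i\ne i^*$. The component of $y\in N^-$ at $i$ is then an arbitrary matrix. It cannot always be a commutator, so this does not occur.
\item There is one loop, at $i=i^*$. Then $N^-$ consists of the symmetric or of the skew elements of $\End(E_i)$, and the trace form is nondegenerate on it. Since $y=[a,y]$ gives $\tr y^2=0$, we get $N^-=0$.
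\item There is a cycle $i\to j\to i$ with $i=i^*\ne j=j^*$. Then $y=(y_1,\kappa y_1^\dagger)$, where $y_1\in\Hom(E_i,E_j)$ is arbitrary, $\kappa\ne0$ is fixed, and $\dagger$ is the adjoint for the forms on $E_i,E_j$. The matrix $w=y_1^\dagger y_1$ satisfies $2w=[a,w]$, so $\tr w=\tr w^2=0$. If both spaces had dimension at least $2$, let $y_1$ map a nondegenerate plane isomorphically onto another and kill its orthogonal complement. Then $w$ would have exactly two nonzero eigenvalues, contradicting these equations. So $w$ always has rank at most $1$, and it is nilpotent.
\end{itemize}
This proves the claim.

Nilpotent representations of oriented paths and cycles are direct sums of uniserial ones. There are finitely many of these in each dimension, and their endomorphism rings have residue field $\F$. Hence each $A_x=\End(x)$ is split, and $N^-$ meets finitely many $A^\times$-orbits.

Finally, suppose that $x$ and $axa^{-1}$ both lie in $N^-$. Then $a^*a$ is a symmetric unit of $A_x$, and its congruence class determines the $U(A)$-orbit of $axa^{-1}$. By Lemma \ref{l:qss} (i), these classes are given by one nondegenerate quadratic form over $\F$, of fixed rank, for each orthogonal factor of $A_x$. This proves (iii).
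\end{proof}

\subsection{A lemma on characteristic polynomials}

Let $X,Y\in\g$ over an algebraically closed field $\Omega$ of characteristic not $2$. Write
$$\det(1-y(X+zY))=\sum_rP_r(u)z^r,\qquad u=y^2.$$

\begin{lemma}\label{l:char}
{\rm (i)} If $X$ has $e$ nonzero eigenvalues and Jordan blocks $\nu_1\ge\nu_2\ge\cdots$ at zero, then $2\deg P_r\le e+\nu_1+\dots+\nu_r$. If $X\in\n(m)$ with $m$ of type $\a$, then $e=0$ and $\nu_1+\dots+\nu_r\le d_r(\a)$.

{\rm (ii)} If $X^{2h}=0$ and $c_r$ is the coefficient of $u^{hr}$ in $P_r$, then $\sum c_rt^r$ is a square in $\Omega[t]$.

{\rm (iii)} If $X^3=0$, $X^2$ has rank at most $2$, and $c_r$ is the coefficient of $u^{r+1}$ in $P_r$, then $\sum c_rt^r$ is a square in $\Omega[t]$.
\end{lemma}

\begin{proof}
The determinant equals $\det(1-yX)\det(1-zTY)$, where $T=(y^{-1}-X)^{-1}$.

(i) By the Smith normal form of $y^{-1}-X$ over $\Omega[[y^{-1}]]$, the $r\times r$ minors of $T$ have degree at most $\nu_1+\dots+\nu_r$ in $y$. This gives the first claim.

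For the second, intersect the flag with the sum of the $r$ largest Jordan blocks. Each successive quotient is killed by $X$ and is a subquotient of an $r$-generated $\Omega[X]$-module. Its dimension is therefore at most $r$, and it is at most the corresponding block of $\a$.

(ii) Since $T=y+y^2X+\dots+y^{2h}X^{2h-1}$, we have $\sum c_rt^r=\det(1-tX^{2h-1}Y)$. A product of two elements of $\g$ can be written as $AB$ with alternating matrices $A,B$. Then
$$\det(1-tAB)=\det\begin{pmatrix}tA&1\\-1&-B\end{pmatrix}$$
is the square of a Pfaffian.

(iii) Putting $z=t/y^2$ shows that $\sum c_rt^r$ is the coefficient of $y^2$ in
$$\det(1-t(y^{-1}+X+yX^2)Y).$$
Write the self-adjoint matrix $X^2$ as $WCW^*$, where $C$ is $2\times2$, $W$ is $2n\times2$, and $W^*$ is the transpose of $W$ with respect to the form. With $\Delta=1-tXY$, the coefficient is
$$t^2\det\Delta\cdot\det C\cdot\det(W^*Y\Delta^{-1}W).$$
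The factor $\det\Delta$ is a square, as in (ii). The matrix $Y\Delta^{-1}=\sum t^iY(XY)^i$ is skew. So $W^*Y\Delta^{-1}W$ is an alternating $2\times2$ matrix, and its determinant is a square. Thus $\sum c_rt^r$ is a square in $\Omega(t)$, and hence in $\Omega[t]$.
\end{proof}

\end{document}
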